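\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\linspan}{span}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{\bf Gelfand numbers of Schatten class embeddings\\ and additive combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
The Gelfand numbers of $\Sc_p^N\hookrightarrow\Sc_q^N$ are known up to constants except for $2<p<q\le\infty$ and intermediate indices. There, Prochno and Strzelecki conjectured that Gluskin's formula for $\ell_p$ spaces carries over. We show that, for large $q$, any subspace attaining the conjectured order is approximately closed under the product $AB^*C$. Using the polynomial Freiman--Ruzsa theorem, we deduce that for $q\ge200$ all subspaces spanned by Pauli matrices miss this order by a polynomial factor. For $q=\infty$, subspaces spanned by elements of any orthogonal group system miss it by an unbounded factor. In sequence spaces, by contrast, subspaces spanned by characters are optimal. The conjecture for arbitrary subspaces remains open.
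\end{abstract}

\section{Introduction and main result}

The Schatten class $\Sc_p^N$ is the space of $N\times N$ matrices, normed by the $\ell_p$-norm $\|\cdot\|_p$ of the singular values. For a subspace $E$ of matrices put
\[
\rho_{p,q}(E):=\sup_{A\in E\setminus\{0\}}\frac{\|A\|_q}{\|A\|_p}.
\]
The Gelfand number $c_n(\Sc_p^N\hookrightarrow\Sc_q^N)$ is the infimum of $\rho_{p,q}(E)$ over all $E\subset\R^{N\times N}$ of dimension $m:=N^2-n+1$. For small codimension it governs the stability of low-rank matrix recovery \cite{CDK}. For large codimension it measures how flat the singular values can be throughout a subspace.

The corresponding problem for sequence spaces goes back to Kashin and Gluskin, see \cite{G}. For matrices, sharp estimates are due to Carl and Defant \cite{CD}, Hinrichs and Michels \cite{HM}, Ch\'avez-Dom\'inguez and Kutzarova \cite{CDK}, Hinrichs, Prochno, and Vyb\'iral \cite{HPV}, Prochno and Strzelecki \cite{PS}, and Prochno \cite{P}. These works leave a single regime open, namely $2<p<q\le\infty$ and $N^{1+2/q}\lesssim m\lesssim N^2$. To describe it, let
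\begin{equation}\label{eq:par}
\delta:=\frac m{N^2},\qquad
\theta:=\frac{1/p-1/q}{1/2-1/q},\qquad
k:=\delta^{-\frac1{1-2/q}}.
\end{equation}
Then $\delta^{\theta/2}=k^{1/q-1/p}$, and the open regime is $1\lesssim k\lesssim N$. The bounds of \cite{HM,HPV} read
\begin{equation}\label{eq:known}
\delta^{\theta/2}\lesssim_{p,q}c_n\big(\Sc_p^N\hookrightarrow\Sc_q^N\big)\lesssim_q\min\big\{1,N^{1/2-1/p}\delta^{1/2}\big\},
\end{equation}
and they match at the two ends of this range. The lower bound was expected to be sharp in \cite{HPV}. Conjecture 1.3 of \cite{PS} asserts this, even for approximation numbers.

The conjecture is modelled on Gluskin's theorem for sequence spaces. There the optimal order is attained by subspaces spanned by Walsh functions (Proposition \ref{prop:walsh} below). The matrix counterparts of the Walsh functions are the \emph{Pauli matrices}. For $N=2^\nu$ and $(a,b)\in\F_2^\nu\times\F_2^\nu$ they are defined on $\R^{\F_2^\nu}$ by
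\[
U_{(a,b)}e_x:=(-1)^{b\cdot x}e_{x+a},
\]
and they form an orthogonal basis of $\R^{N\times N}$. Our main result shows that, for large $q$, subspaces spanned by them miss the conjectured order everywhere inside the open regime.

\begin{thmalpha}\label{thm:pauli}
Let $2<p<q\le\infty$ with $q\ge200$. There are $c,\gamma>0$, depending only on $p$ and $q$, such that every subspace $E\subset\R^{N\times N}$ spanned by $m\ge1$ Pauli matrices satisfies
\[
\rho_{p,q}(E)\ge c\,\delta^{\theta/2}\min\Big\{k,\frac Nk\Big\}^{\gamma}.
\]
\end{thmalpha}

The kernel of an operator that is diagonal in the Pauli basis is spanned by Pauli matrices. Hence the same lower bound holds for the error of approximating the embedding by such an operator of rank less than $n$.

The failure does not depend on the choice of group. Call $(U_g)_{g\in G}$ a \emph{group system} if $G$ is a finite group and $g\mapsto U_g$ is a projective unitary representation on $\C^N$ with $\tr U_g=0$ for all $g\ne1$. Examples are the Pauli matrices, the Weyl--Heisenberg matrices in every dimension, and the nice error bases of Knill \cite{Kn}.

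\begin{thmalpha}\label{thm:group}
Let $2<p<\infty$ and $L\ge1$. There is $\Gamma=\Gamma(p,L)$ such that every subspace $E\subset\C^{N\times N}$ spanned by $m$ elements of a group system, with $\Gamma N\le m\le N^2/\Gamma$, satisfies
\[
\rho_{p,\infty}(E)\ge L\,\delta^{1/p}.
\]
\end{thmalpha}

Both theorems rest on a statement about arbitrary subspaces. Let $P_E$ be the Hilbert--Schmidt orthogonal projection onto $E$ and let $A_1,\dots,A_m$ be an orthonormal basis of $E$. We define the \emph{energy} of $E$ by
\begin{equation}\label{eq:energy}
\en(E):=\frac{N^2}{m^3}\sum_{i,j,r=1}^m\big\|P_E(A_iA_j^*A_r)\big\|_2^2
=\frac{N^2}{m^3}\sum_{i,j,r,s=1}^m\big|\tr(A_iA_j^*A_rA_s^*)\big|^2.
\end{equation}
It does not depend on the basis. If $\sum A_iA_i^*$ and $\sum A_i^*A_i$ are multiples of the identity, then $\sum\|A_iA_j^*A_r\|_2^2=m^3/N^2$. In that case $\en(E)$ is the average proportion of a triple product that stays in $E$.

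\begin{thmalpha}\label{thm:energy}
Let $2<p<q\le\infty$ with $q>4$. There are $c,\gamma>0$, depending only on $p$ and $q$, such that every real or complex subspace $E$ of dimension $m\ge1$ satisfies
\[
\rho_{p,q}(E)\ge c\,\delta^{\theta/2}\min\Big\{\frac Nk,\ \frac{k^{-2/q}}{\en(E)}\Big\}^{\gamma}.
\]
\end{thmalpha}

For $q=\infty$ and $m\gg N$, an optimal subspace in the sense of the conjecture must therefore have energy bounded from below. Genuine subalgebras have large energy, but they contain matrices of too small a rank. The algebra $\R^{d\times d}\otimes I_r$, for instance, has $k=r^2$ and contains matrices of rank $r$. Theorems \ref{thm:pauli} and \ref{thm:group} show that, in the presence of a group, approximate subalgebras cannot avoid this defect.

These results fall short of deciding the conjecture, and they do not improve \eqref{eq:known} for the infimum over all subspaces. Remark \ref{rem:open} isolates an inequality that would disprove it.

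The proofs use the following ingredients:
\begin{itemize}
\item a fourth moment computation for the projection onto $E$ of a random matrix of rank one (projections of matrix units are used at the level of second moments in \cite{P}),
\item the Balog--Szemer\'edi--Gowers theorem and the polynomial Freiman--Ruzsa theorem \cite{GGMT}, followed by passage to a commuting subgroup, a combination familiar from stabilizer testing \cite{AD,BDH},
\item the structure theorem for approximate groups of Breuillard, Green, and Tao \cite{BGT}, and
\item a uniform spectral gap for ultracontractive completely positive maps, in the spirit of Miclo's theorem on hyperbounded Markov operators \cite{Mi}.
\end{itemize}
Approximate matrix algebras with a small error in operator norm are treated by Kitaev \cite{Ki}. Here the error may be close to the size of the product itself, so that theory does not apply.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:general} contains the proof of Theorem \ref{thm:energy}. Section \ref{sec:groups} contains the proofs of Theorems \ref{thm:pauli} and \ref{thm:group} and the comparison with sequence spaces.

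\section{Preliminaries and mathematical machinery}\label{sec:prelim}

\subsection{Notation}

Let $\K\in\{\R,\C\}$ and $2<p<q\le\infty$, with $1/\infty=0$. We write $|x|$ for the Euclidean norm of a vector and $\tau:=N^{-1}\tr$. The trace of a linear map acting on the space of matrices is denoted by $\Tr$. Throughout, $E\subset\K^{N\times N}$ has dimension $m\ge1$, and $\delta,\theta,k$ are as in \eqref{eq:par}. Note that $k\ge1$ and $\delta=k^{2/q-1}$. We define $\Lambda>0$ and $R(E)$ by
\begin{equation}\label{eq:Lambda}
\rho_{p,q}(E)=\big(\Lambda\sqrt\delta\,\big)^\theta,\qquad
R(E):=\sup_{|x|=|y|=1}\|P_E(xy^*)\|_2^2=\sup_{A\in E\setminus\{0\}}\frac{\|A\|_\infty^2}{\|A\|_2^2}.
\end{equation}
The three theorems are lower bounds for $\Lambda$.

If $E=\linspan\{U_h:h\in H\}$ for a subset $H$ of a group system, then $(N^{-1/2}U_h)_{h\in H}$ is an orthonormal basis of $E$. Therefore
\begin{equation}\label{eq:groupenergy}
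\en(E)=\frac{\#\{(h_1,h_2,h_3,h_4)\in H^4:h_1h_2^{-1}h_3h_4^{-1}=1\}}{|H|^3}=:\en(H)\le1,
\end{equation}
and, for unit vectors $x,y\in\K^N$,
\begin{equation}\label{eq:bessel}
\sum_{h\in H}|\langle U_hx,y\rangle|^2=N\|P_E(yx^*)\|_2^2\le N\,R(E).
\end{equation}

\subsection{Interpolation and projections of rank one matrices}

If $\Lambda$ is small, then H\"older's inequality is almost an equality on the peaked matrices of $E$. The first lemma transfers this from the exponent $p$ to the exponent $4$.

\begin{lemma}\label{lem:interp}
Let $A\in E\setminus\{0\}$ and $u:=\|A\|_q/\|A\|_2$. Then $u\le\Lambda\sqrt\delta$. Consequently,
\begin{equation}\label{eq:R}
\delta\le R(E)\le\Lambda^2\delta\qquad\text{and}\qquad\Lambda\ge1.
\end{equation}
If $q>4$ and $\beta:=(1/4-1/q)/(1/2-1/q)$, then
\[
\frac{\|A\|_4}{\|A\|_2}\ge u^{1-\beta}\Big(\frac u{\Lambda\sqrt\delta}\Big)^{1/(1-\theta)}.
\]
\end{lemma}

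\begin{proof}
Assume that $\|A\|_2=1$. For $t\in[0,1]$ define $r(t)$ by $1/r(t)=t/2+(1-t)/q$, so that $r(\theta)=p$ and $r(\beta)=4$. By H\"older's inequality,
\[
D(t):=(1-t)\log u-\log\|A\|_{r(t)}
\]
is concave. Since $D(0)=D(1)=0$, it is non-negative. From $\|A\|_p\ge u/\rho_{p,q}(E)$ we obtain
\[
0\le D(\theta)\le\theta\log\big(\Lambda\sqrt\delta/u\big).
\]
Thus $u\le\Lambda\sqrt\delta$, and $R(E)\le\Lambda^2\delta$ because $\|A\|_\infty\le\|A\|_q$. The bound $R(E)\ge\delta$ follows from $\sum_{a,b}\|P_E(e_ae_b^*)\|_2^2=m$. Finally, concavity gives
\[
D(\beta)\le\max\Big\{\frac\beta\theta,\frac{1-\beta}{1-\theta}\Big\}D(\theta)\le\frac{D(\theta)}{\theta(1-\theta)}\le\frac1{1-\theta}\log\big(\Lambda\sqrt\delta/u\big),
\]
which is the last assertion.
\end{proof}

The inequality $\Lambda\ge1$ is the lower bound in \eqref{eq:known}. The energy enters through the next lemma.

\begin{lemma}\label{lem:moment}
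Let $g,h$ be independent standard Gaussian vectors in $\K^N$ and $A:=P_E(gh^*)$. Then
\begin{equation}\label{eq:fourth}
\E\|A\|_4^4\le3mN\,R(E)+6m^2\delta\en(E).
\end{equation}
Moreover, with probability at least $1/72$,
\begin{equation}\label{eq:event}
\|A\|_2^2\ge\frac m2\qquad\text{and}\qquad\frac{\|A\|_\infty}{\|A\|_2}\ge\frac{\sqrt\delta}{12}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $A=\sum_i\xi_iA_i$ with $\xi_i=h^*A_i^*g$, and put $T_{ijrs}:=\tr(A_iA_j^*A_rA_s^*)$. Then
\[
\E\|A\|_4^4=\sum_{i,j,r,s}T_{ijrs}\,\E\big[\xi_i\bar\xi_j\xi_r\bar\xi_s\big].
\]
By Wick's formula, the expectation is a sum over a pairing of the four occurrences of $g$ and a pairing of the four occurrences of $h$. There are nine terms if $\K=\R$, and four if $\K=\C$.

If the two pairings differ, the term is the entry of $T$ at a fixed permutation of $(i,j,r,s)$. By the Cauchy--Schwarz inequality it contributes at most $\sum|T_{ijrs}|^2=m^2\delta\en(E)$. There are at most six such terms.

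If the pairings agree, the term is a product of two Kronecker symbols. Put $B:=\sum A_iA_i^*$ and $B':=\sum A_i^*A_i$. The contributions are $\tr B^2$, $\tr B'^2$ and, in the real case,
\[
\sum_{i,j}\tr\big((A_iA_j^*)^2\big)\le\sum_{i,j}\|A_iA_j^*\|_2^2=\tr B'^2.
\]
For a unit vector $x$ we have $\langle Bx,x\rangle=\sum_b\|P_E(xe_b^*)\|_2^2\le NR(E)$. Since $\tr B=m$, this gives $\tr B^2\le mNR(E)$. The same holds for $B'$, and \eqref{eq:fourth} follows.

\emph{Step 2.} We have $\E\|A\|_2^2=m$. Every linear map $M$ into a Hilbert space satisfies $\E|Mg|^4\le3(\E|Mg|^2)^2$. Applying this first in $g$ and then in $h$ yields $\E\|A\|_2^4\le9m^2$. By the Paley--Zygmund inequality, $\|A\|_2^2\ge m/2$ with probability at least $1/36$. By Markov's inequality, $|g|^2|h|^2>72N^2$ with probability at most $1/72$. On the first event and outside the second, the estimate
\[
\|A\|_2^2=\langle A,gh^*\rangle\le\|A\|_\infty|g||h|
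\]
gives $\|A\|_\infty/\|A\|_2\ge\sqrt{m/2}\,/(\sqrt{72}\,N)=\sqrt\delta/12$.
\end{proof}

\subsection{Sets of large energy}

We need two results from additive combinatorics. The energy $\en(H)$ of a finite subset of a group is defined by \eqref{eq:groupenergy}.

\begin{proposition}\label{prop:pfr}
There is an absolute constant $C$ with the following property. For every non-empty $H\subset\F_2^d$ there are $H'\subset H$ and a subgroup $W$ such that $|H'|\ge\frac12\en(H)^{1/2}|H|$, $|W|\le|H'|$, and $H'$ is covered by at most $C\en(H)^{-48}$ cosets of $W$.
\end{proposition}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem, in the form of Reiher and Schoen \cite{RS}, provides $H'$ of the stated size with $|H'+H'|\le K|H'|$, where $K=O(\en(H)^{-4})$. By the theorem of Gowers, Green, Manners, and Tao \cite{GGMT}, such a set is covered by at most $2K^{12}$ cosets of a subgroup of size at most $|H'|$.
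\end{proof}

\begin{proposition}\label{prop:bgt}
For every $\varepsilon>0$ there is $C\ge1$ with the following property. If $H$ is a finite subset of a group with $\en(H)\ge\varepsilon$, then there are a finite symmetric set $P\ni1$ and a group element $y$ such that
\[
|H\cap Py|\ge|H|/C\qquad\text{and}\qquad|P^j|\le Cj^C|H|\quad\text{for all }j\ge1.
\]
\end{proposition}

\begin{proof}
All implied constants depend only on $\varepsilon$. Tao's non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{T}, applied to $H^{-1}$ and $H$, gives an $O(1)$-approximate group $Q$ with $|Q|\lesssim|H|$ and an element $y_0$ with $|H\cap Qy_0|\gtrsim|H|$. By \cite[Theorem 2.10]{BGT}, the set $Q^4$ contains a coset nilprogression $P_0$ of rank and step $O(1)$ with $|P_0|\gtrsim|Q|$. A coset nilprogression satisfies $|P_0^j|\le C_0j^{C_0}|P_0|$, where $C_0$ depends only on its rank and step; see \cite[Section 3]{BT}. Since $|P_0Q|\le|Q^5|\lesssim|P_0|$, Ruzsa's covering lemma covers $Q$ by $O(1)$ right translates of $P:=P_0^2$. One of the corresponding translates contains a fixed proportion of $H$.
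\end{proof}

\subsection{A spectral gap for ultracontractive maps}

We regard $\C^{N\times N}$ as a Hilbert space with scalar product $\tau(Y^*X)$.

\begin{lemma}\label{lem:gap}
For every $M\ge1$ there is $\eta\in(0,1)$ with the following property. Let $\Theta$ be a unital, trace-preserving, completely positive and self-adjoint map on $\C^{N\times N}$ such that
\begin{equation}\label{eq:ultra}
\|\Theta(X)\|_\infty\le M\tau(X)\qquad\text{for all }X\ge0.
\end{equation}
Then $\Theta$ has at most $M^2$ eigenvalues in $(1-\eta,1]$, counted with multiplicity.
\end{lemma}

\begin{proof}
Suppose not, and put $d:=\lfloor M^2\rfloor+1$. Then there are such maps $\Theta_\ell$, on matrix algebras of some sizes $N_\ell$, with orthonormal eigenvectors $X_{\ell,1},\dots,X_{\ell,d}$ whose eigenvalues are at least $1/2$ and tend to $1$ as $\ell\to\infty$. As $\Theta_\ell$ preserves adjoints, the eigenvectors can be taken Hermitian. Applying \eqref{eq:ultra} to their positive and negative parts gives
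\[
\|X_{\ell,i}\|_\infty\le2M\tau(|X_{\ell,i}|)\le2M.
\]

Pass to a tracial ultraproduct $(\mathcal M,\tau)$ of the matrix algebras. The maps $\Theta_\ell$ induce a unital, trace-preserving, completely positive map $\Theta$ on $\mathcal M$. It still satisfies \eqref{eq:ultra}, since positive elements lift to bounded positive sequences. Its space $\mathcal N$ of fixed points contains the $d$ orthonormal elements $(X_{\ell,i})_\ell$.

If $X\in\mathcal N$, then $\Theta(X^*X)\ge X^*X$ by the Schwarz inequality. Both sides have the same trace, so they are equal, and the same applies to $X^*$. Thus $\mathcal N$ lies in the multiplicative domain of $\Theta$ and is a von Neumann subalgebra. Every non-zero projection $\pi\in\mathcal N$ satisfies $1=\|\Theta(\pi)\|_\infty\le M\tau(\pi)$. Hence $\mathcal N$ contains at most $M$ pairwise orthogonal non-zero projections. It is therefore a direct sum of matrix algebras of sizes $d_i$ with $\sum d_i\le M$. So $\dim\mathcal N\le M^2<d$, a contradiction.
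\end{proof}

\section{The case of arbitrary subspaces}\label{sec:general}

Since $\rho_{p,q}(E)=\Lambda^\theta\delta^{\theta/2}$, the following proposition proves Theorem \ref{thm:energy} with $\gamma=\theta/a$.

\begin{proposition}\label{prop:main}
Let $q>4$ and $a:=2+4/(1-\theta)$. Then
\[
\Lambda^a\gtrsim_{p,q}\min\Big\{\frac Nk,\ \frac{k^{-2/q}}{\en(E)}\Big\}.
\]
\end{proposition}

\begin{proof}
Let $A=P_E(gh^*)$ be as in Lemma \ref{lem:moment}.

\emph{Step 1.} On the event \eqref{eq:event} we have $\|A\|_q/\|A\|_2\ge\sqrt\delta/12$. Lemma \ref{lem:interp} then gives
\[
\|A\|_4^4\ge\frac{m^2}4\Big(\frac{\sqrt\delta}{12}\Big)^{4(1-\beta)}(12\Lambda)^{-4/(1-\theta)}.
\]
Since $2(1-\beta)=1/(1-2/q)$, we have $\delta^{2(1-\beta)}=1/k$. The event has probability at least $1/72$, and so
\[
\E\|A\|_4^4\gtrsim_{p,q}\frac{m^2}k\,\Lambda^{-4/(1-\theta)}.
\]

\emph{Step 2.} By \eqref{eq:fourth} and \eqref{eq:R},
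\[
\E\|A\|_4^4\le\frac{3\Lambda^2m^2}N+6m^2\delta\en(E).
\]
We compare the two bounds and use $k\delta=k^{2/q}$ and $\Lambda\ge1$. This yields
\[
1\lesssim_{p,q}\Lambda^a\Big(\frac kN+k^{2/q}\en(E)\Big),
\]
which is the claim.
\end{proof}

\section{The case of subspaces spanned by group elements}\label{sec:groups}

\subsection{The lower bound for Pauli matrices}

We first show that large energy forces a matrix whose operator norm is large compared with its Hilbert--Schmidt norm. The point is that $\sqrt\delta$ appears below in place of the general bound $\delta$ from \eqref{eq:R}.

\begin{proposition}\label{prop:spike}
There is an absolute constant $c>0$ such that every subspace $E\subset\R^{N\times N}$ spanned by Pauli matrices satisfies
\[
R(E)\ge c\en(E)^{49}\sqrt\delta.
\]
\end{proposition}

\begin{proof}
Let $E=\linspan\{U_h:h\in H\}$ with $H\subset\F_2^{2\nu}$ and $|H|=m$. We have $U_gU_h=\pm U_{g+h}$. The matrices $U_{(a,b)}$ and $U_{(a',b')}$ commute exactly when the alternating form $a\cdot b'+a'\cdot b$ vanishes.

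\emph{Step 1.} Take $H'$ and $W$ from Proposition \ref{prop:pfr}. The alternating form vanishes identically on some subspace $I\subset W$ with $\dim I\ge\frac12\dim W$. The index of $I$ in $W$ is at most $|W|^{1/2}\le|H'|^{1/2}$. Thus $H'$ is covered by at most $C\en(E)^{-48}|H'|^{1/2}$ cosets of $I$. For one of them, say $z+I$, the set $J:=H\cap(z+I)$ satisfies
\[
|J|\gtrsim\en(E)^{48}|H'|^{1/2}\gtrsim\en(E)^{49}\sqrt m.
\]

\emph{Step 2.} The commuting unitaries $U_i$, $i\in I$, have a common unit eigenvector $v\in\C^N$. With $w:=U_zv$ we get $|\langle U_hv,w\rangle|=1$ for all $h\in J$. Extending $P_E$ complex linearly, we conclude that $\|P_E(wv^*)\|_2^2\ge|J|/N$. On the other hand, splitting $v$ and $w$ into real and imaginary parts shows that $\|P_E(wv^*)\|_2\le2R(E)^{1/2}$. Hence $R(E)\ge|J|/(4N)$. Since $\sqrt m/N=\sqrt\delta$, the claim follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pauli}]
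By Proposition \ref{prop:main}, at least one of
\[
\Lambda^a\gtrsim_{p,q}\frac Nk\qquad\text{and}\qquad\en(E)\gtrsim_{p,q}\Lambda^{-a}k^{-2/q}
\]
holds. In the second case, \eqref{eq:R} and Proposition \ref{prop:spike} give
\[
\Lambda^2\ge\frac{R(E)}\delta\gtrsim\en(E)^{49}k^{1/2-1/q}\gtrsim_{p,q}\Lambda^{-49a}k^{1/2-99/q}.
\]
For $q\ge200$ the exponent of $k$ is at least $1/200$. As $\Lambda\ge1$, in both cases
\[
\Lambda^{200(2+49a)}\gtrsim_{p,q}\min\{k,N/k\}.
\]
This is the theorem with $\gamma=\theta/(200(2+49a))$. No attempt was made to optimize the threshold $200$.
\end{proof}

\subsection{The lower bound for arbitrary group systems}

A general group need not contain a large subgroup close to $H$. We argue instead with a random walk. Large energy makes its return probabilities decay at most polynomially, whereas a bound on $\Lambda$ forces a spectral gap.

\begin{proof}[Proof of Theorem \ref{thm:group}]
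Here $q=\infty$, so $\theta=2/p$, $k=N^2/m$ and $N/k=m/N$. Let $E=\linspan\{U_h:h\in H\}$ with $|H|=m$, and suppose that $\rho_{p,\infty}(E)<L\delta^{1/p}$. Then $\Lambda\le L^{p/2}$. We show that either $m/N$ or $k$ is bounded in terms of $p$ and $L$. All constants below depend only on these two numbers.

\emph{Step 1.} If $m/N$ exceeds a suitable constant, Proposition \ref{prop:main} gives $\en(H)\ge\varepsilon$ for some constant $\varepsilon>0$. Take $P$, $y$ and $C$ from Proposition \ref{prop:bgt} and put $S:=Hy^{-1}\cap P$, so that $|S|\ge m/C$. Write $\Ad_g(X):=U_gXU_g^*$, which is a genuine representation of the group. Define
\[
\Psi:=\frac1{|S|}\sum_{s\in S}\Ad_s,\qquad\Theta:=\Psi^*\Psi=\sum_g\mu(g)\Ad_g,
\]
where $\mu$ is the law of $s^{-1}s'$ for independent uniform $s,s'\in S$. The measure $\mu$ is symmetric, supported in $P^2$, and bounded by $1/|S|$. The map $\Theta$ is unital, trace-preserving, completely positive and self-adjoint, with spectrum in $[0,1]$.

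\emph{Step 2.} The matrix $U_{hy^{-1}}$ is a unimodular multiple of $U_hU_y^*$. For unit vectors $x,w$, the estimates \eqref{eq:bessel} and \eqref{eq:R} therefore give
\[
\langle\Psi(xx^*)w,w\rangle\le\frac1{|S|}\sum_{h\in H}|\langle U_hU_y^*x,w\rangle|^2\le\frac{N\Lambda^2\delta}{|S|}\le\frac{CL^p}N.
\]
Thus $\Psi$ satisfies \eqref{eq:ultra} with $M:=CL^p$. So does $\Theta$, because $\Psi^*$ is unital and positive. Let $\eta$ be the number that Lemma \ref{lem:gap} associates with $M$.

\emph{Step 3.} We have $\Tr\Ad_g=|\tr U_g|^2$, which equals $N^2$ for $g=1$ and vanishes otherwise. By the symmetry of $\mu$,
\[
\Tr\Theta^{2j}=N^2\mu^{*2j}(1)=N^2\sum_g\mu^{*j}(g)^2\qquad(j\ge1).
\]
For $j=1$ this gives $\Tr\Theta^2\le N^2/|S|\le Ck$. For general $j$, the Cauchy--Schwarz inequality and Lemma \ref{lem:gap} yield
\[
\frac k{C(2j)^C}\le\frac{N^2}{|P^{2j}|}\le\Tr\Theta^{2j}\le M^2+(1-\eta)^{2j-2}Ck.
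\]
Fix $j$, depending only on $C$ and $\eta$, such that $(1-\eta)^{2j-2}C\le1/(2C(2j)^C)$. Then $k\le2C(2j)^CM^2$, which completes the proof.
\end{proof}

\subsection{The comparison with sequence spaces}

The following observation combines Gluskin's block construction with Bourgain's theorem on $\Lambda(q)$-sets. It shows that Theorems \ref{thm:pauli} and \ref{thm:group} have no commutative analogue.

\begin{proposition}\label{prop:walsh}
Let $2<p<q\le\infty$ and let $k\le M$ be powers of two. There is a subspace of $\R^M$, spanned by Walsh functions and of dimension $\gtrsim_qMk^{2/q-1}$, on which $\|x\|_q\lesssim_qk^{1/q-1/p}\|x\|_p$.
\end{proposition}

\begin{proof}
By \cite{B}, there is a set of $\gtrsim_qk^{2/q}$ Walsh functions on $k$ points whose span $F$ satisfies $\|f\|_q\lesssim_qk^{1/q-1/2}\|f\|_2$ for all $f\in F$. For $q=\infty$, take the constant function. By H\"older's inequality, $\|f\|_q\lesssim_qk^{1/q-1/p}\|f\|_p$ on $F$. The space $F\otimes\R^{M/k}$ is spanned by Walsh functions and has the required dimension. Its elements consist of $M/k$ blocks from $F$, and the estimate follows by summing over the blocks, since $p<q$.
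\end{proof}

\begin{rmk}\label{rem:open}
The proof of Theorem \ref{thm:pauli} uses the Pauli structure only through Proposition \ref{prop:spike}. Suppose that there were absolute constants $c,C>0$ such that
\[
R(E)\ge c\min\{1,\en(E)\}^C\sqrt\delta
\]
for \emph{every} subspace $E$. The same argument would then refute the conjecture of \cite{PS} by a polynomial factor for all $q>2+4C$ with $q>4$. Conversely, if the conjecture holds for $q=\infty$ and a single $p>2$, then Proposition \ref{prop:main} and \eqref{eq:R} produce subspaces with $\delta\to0$, $\en(E)\gtrsim1$ and $R(E)\lesssim\delta$. By the proof of Theorem \ref{thm:group}, such subspaces cannot come from a group system. We do not know whether they exist, nor whether the displayed inequality is true.
\end{rmk}

\end{document}
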